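\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),topsep=3pt,itemsep=1pt}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ty}{\mathcal{U}}
\newcommand{\Tm}{\dot{\mathcal{U}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathsf{v}}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\Sg}{\widehat{\Sigma}}
\newcommand{\Pd}{\widehat{\Pi}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
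\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}

\title{Polynomial pseudomonads, fibre by fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Awodey and Newstead that a natural
model has a unit type and dependent sums exactly when it is a
\textit{polynomial pseudomonad}, and has dependent products as well exactly
when it is a \textit{pseudoalgebra} over that pseudomonad. Their observation
that the coherence cells are unique is kept. The semantics of the type formers
and the lifting of the pseudomonad, which previously relied on two separate
bodies of results, are both read off from one elementary calculation of fibres.
\end{abstract}

\tableofcontents

\section{Review of polynomials}

The notions in this section are those of \cite{GK}, restricted to one variable
and described by universal properties, as in \cite{Awo25}. The calculation
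that drives the paper is Lemma~\ref{lemFibres}.

Let $\E$ be a locally cartesian closed category with a terminal object $1$.
We call a morphism $x:\Gamma\to X$ an \textbf{element} of $X$ at stage
$\Gamma$. The \textbf{fibre} of $f:Y\to X$ over $x$ is the set
$f^{-1}(x)=\{y:\Gamma\to Y\mid fy=x\}$. We write a chosen pullback of $f$
along $x$ as
\begin{center}
\begin{tikzcd}
\Gamma.x \arrow[r,"\var"] \arrow[d,"\pi"'] & Y \arrow[d,"f"] \\
\Gamma \arrow[r,"x"'] & X
\end{tikzcd}
\end{center}
leaving $f$ to be inferred. Thus a morphism $\Gamma'\to\Gamma.x$ is a pair
$\sub{\sigma,y}$ with $\sigma:\Gamma'\to\Gamma$ and $y\in f^{-1}(x\sigma)$.
Put $\sub{y}=\sub{\id,y}$ and
$\sigma^+=\sub{\sigma\pi,\var}:\Gamma'.x\sigma\to\Gamma.x$. Comparing
components gives
\begin{equation}\label{eqSub}
\sigma^+\sub{y}=\sub{\sigma,y},\qquad
\sub{y}\sigma=\sigma^+\sub{y\sigma},\qquad
\pi^+\sub{\var}=\id.
\end{equation}

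\begin{definition}
A \textbf{polynomial} in one variable is a morphism $f:Y\to X$ of $\E$. A
\textbf{cartesian morphism} $\varphi:f\Rightarrow f'$ to $f':Y'\to X'$ is a
pair $\varphi_0:X\to X'$, $\varphi_1:Y\to Y'$ forming a pullback square with
$f$ and $f'$ (cf.\ \cite[Remark~1.10]{AN}). These form a category $\K$.
\end{definition}

By the definition of a pullback, a commutative square $(\varphi_0,\varphi_1)$
is cartesian if and only if it is \textit{bijective on fibres}: for every
element $x$, the function $y\mapsto\varphi_1y$ is a bijection
$f^{-1}(x)\to f'^{-1}(\varphi_0x)$.

\begin{definition}
The \textbf{extension} of $f:Y\to X$ is the functor
$P_f=\Sigma_X\Pi_f\Delta_Y:\E\to\E$. Here $\Sigma\dashv\Delta\dashv\Pi$ are
pullback and its adjoints, and an object in a subscript stands for its
morphism to $1$.
\end{definition}

Transposing across $\Delta_f\dashv\Pi_f$ and $\Sigma_Y\dashv\Delta_Y$, an
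element of $P_f(Z)$ at stage $\Gamma$ is a pair $(x,z)$ with $x:\Gamma\to X$
and $z:\Gamma.x\to Z$. Naturality of transposition says that
\begin{equation}\label{eqExt}
(x,z)\sigma=(x\sigma,z\sigma^+),\qquad P_f(k)(x,z)=(x,kz)
\end{equation}
for $\sigma:\Gamma'\to\Gamma$ and $k:Z\to Z'$.

\begin{definition}\label{defComposite}
The \textbf{identity polynomial} is $i=\id_1$. Given $f:Y\to X$ and
$g:W\to Z$, let $M=P_f(Z)$ and write the element $\id_M$ as a pair
$(x_0,z_0)$. The \textbf{polynomial composite} $f\cdot g$ is
\[ M.x_0.z_0\xrightarrow{\ \pi\ }M.x_0\xrightarrow{\ \pi\ }M, \]
a pullback of $g$ followed by a pullback of $f$.
\end{definition}

The morphisms $P_f(g)$ and $f\cdot g$ have the same codomain $P_f(Z)$. We
compute their fibres.

\begin{lemma}\label{lemFibres}
Let $f:Y\to X$ and $g:W\to Z$, and let $e=(x,z)$ be an element of $P_f(Z)$ at
stage $\Gamma$.
\begin{enumerate}
\item The fibre of $P_f(g)$ over $e$ is $g^{-1}(z)$. Precomposition with
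$\sigma$ acts by $w\mapsto w\sigma^+$.
\item The composite $\Gamma.x.z\to\Gamma.x\to\Gamma$ is a pullback of
$f\cdot g$ along $e$. The fibre of $f\cdot g$ over $e$ is the set of pairs
$(y,w)$ with $y\in f^{-1}(x)$ and $w\in g^{-1}(z\sub{y})$. Precomposition with
$\sigma$ acts by $(y,w)\mapsto(y\sigma,w\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqExt}, the elements of $P_f(W)$ over $e$ are the pairs $(x,w)$ with
$gw=z$, and $(x,w)\sigma=(x\sigma,w\sigma^+)$. This is (a).

Since $e=(x_0,z_0)e$, we have $x=x_0e$ and $z=z_0e^+$. Pulling back the two
factors of $f\cdot g$ in turn therefore gives $\Gamma.x$ and $\Gamma.x.z$. The
elements of $M.x_0.z_0$ over $e$ are the $\sub{\sub{e,y},w}$ with $fy=x$ and
$gw=z_0\sub{e,y}=z_0e^+\sub{y}=z\sub{y}$, and precomposition acts on these
componentwise.
\end{proof}

\section{Review of type formers}

Natural models \cite{Awo18} are a presentation of Dybjer's categories with
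families \cite{Dyb}. We start from the usual rules for the type formers and
derive their description by pullback squares, which is due to Awodey, from
Lemma~\ref{lemFibres}.

\begin{definition}
A \textbf{natural model} $(\CC,p)$ consists of a small category $\CC$ with a
terminal object, a morphism of presheaves $p:\Tm\to\Ty$ on $\CC$, and a choice
of representable pullback $\Gamma.A$ of $p$ along each $A:\Gamma\to\Ty$ with
$\Gamma\in\CC$. We identify $\CC$ with its image in the presheaf category
$\E=\widehat{\CC}$.
\end{definition}

The objects $\Gamma$ of $\CC$ are \textbf{contexts}, the elements
$A:\Gamma\to\Ty$ are \textbf{types}, and $[A]=p^{-1}(A)$ is the set of
\textbf{terms} of $A$. An operation given in every context is \textbf{stable}
if it commutes with every $\sigma:\Gamma'\to\Gamma$ in $\CC$, where data in
context $\Gamma$ are precomposed with $\sigma$, and data in context $\Gamma.A$
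with $\sigma^+$.

\begin{definition}\label{defFormers}
Below, $A$ ranges over types in context $\Gamma$, and $B$ over types in
context $\Gamma.A$. All operations are required to be stable, and those in (b)
and (c) may depend on $A$ and $B$.
\begin{enumerate}
\item A \textbf{unit structure} gives a type $\mathbf{1}$ in each context and
a term $\star$, with $[\mathbf{1}]=\{\star\}$.
\item A \textbf{sum structure} gives a type $\Sg(A,B)$ in context $\Gamma$;
terms $\pair(a,b)\in[\Sg(A,B)]$ for $a\in[A]$ and $b\in[B\sub{a}]$; and terms
$\fst(t)\in[A]$ and $\snd(t)\in[B\sub{\fst(t)}]$ for $t\in[\Sg(A,B)]$. These
satisfy
\[ \fst(\pair(a,b))=a,\quad \snd(\pair(a,b))=b,\quad
   \pair(\fst(t),\snd(t))=t. \]
\item A \textbf{product structure} gives a type $\Pd(A,B)$ in context
$\Gamma$; terms $\lam(b)\in[\Pd(A,B)]$ for $b\in[B]$; and terms
$\app(t,a)\in[B\sub{a}]$ for $t\in[\Pd(A,B)]$ and $a\in[A]$. These satisfy
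\[ \app(\lam(b),a)=b\sub{a},\qquad \lam(\app(t\pi,\var))=t. \]
\end{enumerate}
The model \textbf{supports} a unit type, dependent sums or dependent products
if it admits the corresponding structure. We call $\mathbf{1},\Sg,\Pd$ the
\textbf{formation} operations and $\star,\pair,\lam$ the \textbf{introduction}
operations.
\end{definition}

\begin{proposition}\label{propFormers}
Unit, sum and product structures on $(\CC,p)$ correspond bijectively to
cartesian morphisms $i\Rightarrow p$, $\ p\cdot p\Rightarrow p$ and
$P_p(p)\Rightarrow p$, respectively.
\end{proposition}

\begin{proof}
At a stage $\Gamma\in\CC$, Lemma~\ref{lemFibres} gives the following table.
\begin{center}
\begin{tabular}{c|c|c}
\textbf{Polynomial} & \textbf{Element of codomain} & \textbf{Element of fibre}
\\ \hline
$i$ & unique & unique \\
$p\cdot p$ & $(A,B)$ & $(a,b)$ with $a\in[A]$, $b\in[B\sub{a}]$ \\
$P_p(p)$ & $(A,B)$ & $b\in[B]$
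\end{tabular}
\end{center}
The last two columns list the arguments of formation and of introduction, with
the same action of $\sigma$. In each row, then, a pair of stable formation and
introduction operations is the same thing as a commutative square of
presheaves $(\varphi_0,\varphi_1)$ from the polynomial to $p$; commutativity
says that the term introduced has the type formed. Pullbacks of presheaves are
computed objectwise, so the square is cartesian exactly when introduction is
bijective on each of these fibres. It remains to show that the rest of the
structure exists exactly in that case, and is then unique. Note that the
inverse of a stable family of bijections is stable.

For the unit, bijectivity is the condition $[\mathbf{1}]=\{\star\}$. For sums,
the three equations say that $(\fst,\snd)$ is the inverse of $\pair$.

For products, suppose first that $\app$ is given. The term $\app(t\pi,\var)$
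has type $B\pi^+\sub{\var}=B$. The function $t\mapsto\app(t\pi,\var)$ is a
right inverse of $\lam$ by the second equation, and a left inverse because
\[ \app(\lam(b)\pi,\var)=\app(\lam(b\pi^+),\var)=b\pi^+\sub{\var}=b. \]
Conversely, if $\lam$ has an inverse $u$, then the first equation holds if and
only if we define $\app(t,a)=u(t)\sub{a}$. By \eqref{eqSub} and stability
of $u$,
\[ \app(t,a)\sigma=u(t)\sigma^+\sub{a\sigma}=\app(t\sigma,a\sigma),\qquad
   \app(t\pi,\var)=u(t)\pi^+\sub{\var}=u(t), \]
so this operation is stable and satisfies the second equation.
\end{proof}

\section{Pseudomonads and their lifts}

We return to an arbitrary $\E$, and let $p:\Tm\to\Ty$ be any morphism in it.

\subsection{The coherence cells}

The definition of a polynomial pseudomonad refers to the bicategory
$\mathbf{Poly}^{\mathrm{cart}}_{\E}$ of Gambino and Kock \cite{GK}. Its
0-cells are the objects of $\E$, its 1-cells are the diagrams
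$I\leftarrow Y\to X\to J$, and its 2-cells are the cartesian morphisms of the
middle arrows that commute with the maps to $I$ and $J$. Its hom-category at
$I=J=1$ is $\K$, with identity and composition as in
Definition~\ref{defComposite}. The existence of this bicategory is the only
result we quote, and it serves only to give the main theorem a meaning.

\begin{definition}[{\cite[Definition~3.8]{AN}}]
For a 2-cell $\varphi$ from $f:Y\to X$ to $f'$, let
$\varphi_2:X.\varphi_0\to Y$ be the inverse of $\sub{f,\varphi_1}$. An
\textbf{adjustment} $\varphi\Rrightarrow\psi$ between parallel 2-cells is a
morphism $\alpha:X.\varphi_0\to X.\psi_0$ with $\psi_2\alpha=\varphi_2$.
\end{definition}

As Awodey and Newstead observe, there is exactly one such morphism, namely
$\psi_2^{-1}\varphi_2$. So we need no formula for composing adjustments. For a
category $\mathcal{A}$, let $\mathcal{A}^\sharp$ be the 2-category obtained by
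adding exactly one 2-cell from each morphism to each parallel morphism. This
construction preserves finite products, and turns functors and natural
transformations into 2-functors and 2-natural transformations, compatibly with
all composites. Applied to the hom-categories and structure maps of
$\mathbf{Poly}^{\mathrm{cart}}_{\E}$, it gives a bicategory enriched in
2-categories whose 3-cells may be identified with adjustments. This is the
tricategory $\mathfrak{Poly}^{\mathrm{cart}}_{\E}$ of \cite{AN}; its hom at
$I=J=1$ is $\K^\sharp$.

\begin{definition}[{\cite[Definitions~3.17, 3.19 and 3.23]{AN}}]
\label{defPseudo}
A \textbf{polynomial pseudomonad} structure on $p$ consists of cartesian
morphisms $\eta:i\Rightarrow p$ and $\mu:p\cdot p\Rightarrow p$ and invertible
adjustments
\[ \mu\circ(p\cdot\mu)\Rrightarrow\mu\circ(\mu\cdot p),\qquad
   \mu\circ(\eta\cdot p)\Rrightarrow\id_p,\qquad
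   \mu\circ(p\cdot\eta)\Rrightarrow\id_p, \]
where the associators and unitors of the bicategory are understood. A
\textbf{pseudomonad on a 2-category} is defined likewise, from a 2-functor
$T$, pseudonatural transformations $h:\id\to T$ and $m:TT\to T$, and three
invertible modifications. A \textbf{pseudoalgebra} structure on an object $g$
is a 1-cell $\zeta:Tg\to g$ with invertible 2-cells
$\zeta\circ T\zeta\cong\zeta\circ m_g$ and $\zeta\circ h_g\cong\id_g$. Each of
the three notions has two coherence axioms, which equate parallel pastings of
the invertible cells. Their exact form will not matter.
\end{definition}

\begin{lemma}\label{lemData}
The following data extend uniquely to the structure indicated.
\begin{enumerate}
\item Cartesian morphisms $\eta:i\Rightarrow p$ and
$\mu:p\cdot p\Rightarrow p$, to a polynomial pseudomonad.
\item A functor $T:\K\to\K$ with natural transformations $h:\id\to T$ and
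$m:TT\to T$, to a pseudomonad on $\K^\sharp$.
\item A cartesian morphism $\zeta:Tg\Rightarrow g$, to a pseudoalgebra over
the pseudomonad in (b).
\end{enumerate}
\end{lemma}

\begin{proof}
All the missing data are 2-cells of $\K^\sharp$ with prescribed boundaries, so
they exist uniquely. All the conditions on them, including being inverse to
the cells in the opposite direction and forming modifications, are equations
between parallel 2-cells of $\K^\sharp$, so they hold.
\end{proof}

\subsection{The lift}

Let $\mathbb{P}$ be a polynomial pseudomonad structure on $p$, with unit
$\eta$ and multiplication $\mu$, and write $P=P_p$. Pseudoalgebras over
$\mathbb{P}$ are defined through a pseudomonad on $\K^\sharp$, which we now
construct.

At any stage $\Gamma$, write $\mathbf{1}$ for the composite of $\Gamma\to1$
with $\eta_0$. Since $\eta$ is cartesian, $\pi:\Gamma.\mathbf{1}\to\Gamma$ is
a pullback of $i$, and so is invertible. For an element $e=(A,B)$ of $P(\Ty)$,
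Lemma~\ref{lemFibres}(b) shows that $\Gamma.A.B$ is a pullback of $p\cdot p$
along $e$. Since $\mu$ is cartesian, it is also a pullback of $p$ along
$\mu_0e$. Hence there is a unique isomorphism
\[ \theta:\Gamma.\mu_0e\to\Gamma.A.B\qquad\text{with}\quad
   \pi\pi\theta=\pi\quad\text{and}\quad\mu_1e^{++}\theta=\var. \]
Define $h_Z:Z\to PZ$ and $m_Z:PPZ\to PZ$ on elements by
\begin{equation}\label{eqHM}
h_Z(z)=(\mathbf{1},z\pi),\qquad m_Z(A,(B,z))=(\mu_0(A,B),z\theta).
\end{equation}
We have $\pi\sigma^+=\sigma\pi$, and also $\theta\sigma^+=\sigma^{++}\theta$,
because both sides have composites $\sigma\pi$ and $\var$ with the pullback
projections $\pi\pi$ and $\mu_1e^{++}$. So the formulas \eqref{eqHM} commute
with change of stage, and define morphisms by the Yoneda lemma. They are
natural in $Z$ by \eqref{eqExt}.

\begin{proposition}\label{propLift}
Applied to arrows of $\E$, the functor $P$ and the transformations $h,m$ give
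a functor $\K\to\K$ with natural transformations $\id\to P$ and $PP\to P$.
\end{proposition}

\begin{proof}
Functoriality and naturality are inherited from $\E$. We need only check, for
$g:W\to Z$ and cartesian $\psi:g\Rightarrow g'$, that the three commutative
squares below are cartesian. Lemma~\ref{lemFibres}(a) gives their action on
fibres.
\begin{center}
\begin{tabular}{l|c|l}
\textbf{Square} & \textbf{Over} & \textbf{Action on the fibre} \\ \hline
$(P\psi_0,P\psi_1):Pg\to Pg'$ & $(A,z)$ &
  $g^{-1}(z)\to g'^{-1}(\psi_0z)$, \ $w\mapsto\psi_1w$ \\
$(h_Z,h_W):g\to Pg$ & $z$ &
  $g^{-1}(z)\to g^{-1}(z\pi)$, \ $w\mapsto w\pi$ \\
$(m_Z,m_W):PPg\to Pg$ & $(A,(B,z))$ &
  $g^{-1}(z)\to g^{-1}(z\theta)$, \ $w\mapsto w\theta$
\end{tabular}
\end{center}
The first is bijective because $\psi$ is cartesian, and the others because
$\pi:\Gamma.\mathbf{1}\to\Gamma$ and $\theta$ are invertible.
\end{proof}

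\begin{definition}
The \textbf{lift} $\mathbb{P}^+$ is the pseudomonad on $\K^\sharp$ obtained
from $(P,h,m)$ by Lemma~\ref{lemData}(b). A \textbf{polynomial pseudoalgebra}
over $\mathbb{P}$ is a pseudoalgebra over $\mathbb{P}^+$.
\end{definition}

This agrees with \cite[Definitions~3.22 and 3.24]{AN}, where $h$ and $m$ are
the composites $\id\cong P_i\to P$ and $PP\cong P_{p\cdot p}\to P$ induced by
$\eta$ and $\mu$. Indeed, each of those four maps reindexes $z$ along the
comparison isomorphism between two pullbacks, and composing the comparisons
gives \eqref{eqHM}.

\section{Type formers are pseudomonad and pseudoalgebra structures}

We can now prove \cite[Theorem~4.1]{AN}, together with the corresponding
statement about structures.

\begin{theorem}\label{thmMain}
For every natural model $(\CC,p)$, the following hold.
\begin{enumerate}
\item The model supports a unit type and dependent sums if and only if $p$
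carries a polynomial pseudomonad structure $\mathbb{P}$ in $\widehat{\CC}$.
\item Given any such $\mathbb{P}$, the model supports dependent products if
and only if $p$ carries a polynomial pseudoalgebra structure over $\mathbb{P}$.
\end{enumerate}
Moreover, the pseudomonad structures are in bijection with pairs of a unit
structure and a sum structure, and the pseudoalgebra structures are in
bijection with product structures.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemData}(a), pseudomonad structures on $p$ correspond
bijectively to pairs of cartesian morphisms $i\Rightarrow p$ and
$p\cdot p\Rightarrow p$. By Proposition~\ref{propLift} and
Lemma~\ref{lemData}(c), pseudoalgebra structures on $p$ over $\mathbb{P}$
correspond bijectively to cartesian morphisms $P_p(p)\Rightarrow p$.
Proposition~\ref{propFormers} identifies these three kinds of morphism with
unit, sum and product structures.
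\end{proof}

\begin{remark}
Apart from the bicategory and the uniqueness of adjustments, which both proofs
use, the proof in \cite{AN} (see also \cite{New}) has three ingredients. They
are replaced as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.53\textwidth}|p{0.37\textwidth}}
\textbf{Earlier proof} & \textbf{This proof} \\ \hline
The characterisations of the type formers, quoted from \cite{Awo18} and
matched with $p\cdot p$ and $P_p(p)$ in the internal language &
Lemma~\ref{lemFibres}, whose fibres are the arguments of the rules \\
For the lift, three results of \cite{GK}: preservation of connected limits,
cartesianness of $P_\eta$ and $P_\mu$, and $P_{p\cdot p}\cong P_pP_p$ (proved
by Beck--Chevalley and distributivity) &
Lemma~\ref{lemFibres} again, with the invertibility of $\pi$ and $\theta$ \\
Composition of adjustments, constructed for arbitrary, possibly non-cartesian,
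morphisms &
The construction $\mathcal{A}\mapsto\mathcal{A}^\sharp$
\end{tabular}
\end{center}
We have constructed the lift only over the object $1$, which is the case in
which \cite{AN} defines polynomial pseudoalgebras.
\end{remark}

\section{Acknowledgements}

Theorem~\ref{thmMain}, the notions in its statement, and the idea that
uniqueness of adjustments makes coherence automatic (Lemma~\ref{lemData}) are
due to Awodey and Newstead \cite{AN}. The bijections are implicit in their
argument. The description of elements of $P_f(Z)$ is \cite[Lemma~5]{Awo18},
where it is credited to Dyckhoff--Tholen and to Johnstone, and
Definition~\ref{defComposite} follows \cite{Awo25}. The case $f=g=p$ of
Lemma~\ref{lemFibres} and the substance of Proposition~\ref{propFormers},
including the formula for $\app$, are in \cite[Section~2]{Awo18}. Hua and Xu
\cite{HX} translate between rules and pullback squares in both directions in
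the setting of $\pi$-clans, and also derive stability of elimination from that
of introduction. What is contributed here is the economy of the argument: the
same lemma, stated for arbitrary $f$ and $g$, also yields the lift.

Related accounts of universes as monads are given by Altenkirch and Pinyo
\cite{AP} and by Aberl\'e and Spivak \cite{AS}. The latter avoid the
tricategory by working in homotopy type theory, where they obtain coherence
from a univalence hypothesis that Theorem~\ref{thmMain} does not make.

\end{document}
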